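\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\opname}[1]{\operatorname{\mathsf{#1}}}
\renewcommand{\mod}{\opname{mod}}
\newcommand{\add}{\opname{add}}
\newcommand{\coh}{\opname{coh}}
\newcommand{\Hom}{\opname{Hom}}
\newcommand{\End}{\opname{End}}
\newcommand{\Ext}{\opname{Ext}}
\newcommand{\rk}{\opname{rk}}
\newcommand{\rad}{\opname{rad}}
\newcommand{\thick}{\opname{thick}}
\newcommand{\dom}{\opname{dom}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Xw}{\X_{\mathrm{w}}}
\newcommand{\Xh}{\X_{\mathrm{h}}}
\newcommand{\ma}{\mathcal{A}}
\newcommand{\mb}{\mathcal{B}}
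\newcommand{\mc}{\mathcal{C}}
\newcommand{\md}{\mathcal{D}}
\newcommand{\mh}{\mathcal{H}}
\newcommand{\ms}{\mathcal{S}}
\newcommand{\mz}{\mathcal{Z}}
\newcommand{\tube}{\mathcal{U}}
\newcommand{\Gct}{\mathcal{G}_{ct}}

\begin{document}

\title[Cluster-tilting graphs over arbitrary fields]{On the components of cluster-tilting graphs of hereditary categories over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mh$ be a connected hereditary abelian category with a tilting object over a field $K$. When $K$ is algebraically closed, any two cluster-tilting objects of its cluster category are known to be related by mutations. We determine the connected components of the cluster-tilting graph over an arbitrary field. For an exceptional curve, their number is the product of the weights of the points of degree at least four. Consequently, over every field which is not algebraically closed, each positive integer occurs as the number of components. We also describe the reachable exceptional objects, and show that autoequivalences permute the components transitively.
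\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\mh$ be a connected hereditary abelian category with a tilting object over a field $K$, and $\mc_\mh$ its cluster category \cite{BMRRT}. The mutations of cluster-tilting objects are recorded by the cluster-tilting graph $\Gct(\mc_\mh)$. Whether this graph is connected is a basic question, since it decides whether all rigid objects can be reached from a given cluster-tilting object. Connectedness has been proved
\begin{enumerate}
\item[$\bullet$] for hereditary algebras, by Buan--Marsh--Reineke--Reiten--Todorov \cite{BMRRT}, and in the generality of hereditary artin algebras by Hubery \cite{Hu};
\item[$\bullet$] for tubular weighted projective lines over an algebraically closed field, by Barot--Kussin--Lenzing \cite{BKL};
\item[$\bullet$] for every $\mh$ over an algebraically closed field, by Fu--Geng \cite{FG}, following work of Happel--Unger \cite{HU}.
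\end{enumerate}
Other $2$-Calabi--Yau categories can have a disconnected graph. The standard example, with two components, comes from the Markov quiver \cite{P}. See \cite{Y} for all mutation-finite quivers, and \cite{T} for support $\tau$-tilting graphs with more than two components.

Over an arbitrary field, Happel--Reiten \cite{HRe} proved that $\mh$ is derived equivalent to a hereditary algebra or to a canonical algebra in the sense of Ringel \cite{R90}. In the second case it is derived equivalent to the category $\coh\X$ of coherent sheaves on an exceptional curve $\X$ \cite{LP}. So the question remains for exceptional curves, where to our knowledge it has not been answered. Hubery's theorem suggests that the field should play no role. So does the theorem of Kussin--Meltzer \cite{KM} that the braid group acts transitively on the complete exceptional sequences of any exceptional curve. We show that the field does matter, and compute all the components.

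Each point $x$ of $\X$ carries a finite set $\ms_x$ of simple sheaves, whose cardinality $p_x$ is the weight of $x$. A point with $p_x>1$ also has a degree $d_x$, defined in \eqref{e:degree}. For the projective line over $K$ with weights inserted at closed points, $d_x$ is the degree of the residue field of $x$ over $K$. We call $x$ \emph{heavy} if $p_x>1$ and $d_x\geq 4$.

\begin{theorem}[Theorem~\ref{t:components}+Corollary~\ref{c:symmetry}]\label{t:main-1}
Let $\X$ be an exceptional curve over a field $K$. The connected components of $\Gct(\mc_\X)$ are in natural bijection with $\prod_{x\ \mathrm{heavy}}\ms_x$. In particular, their number is
\[\prod_{x\ \mathrm{heavy}}p_x,\]
and the graph is connected if and only if $\X$ has no heavy point. The autoequivalences of $\coh\X$ act transitively on the components.
\end{theorem}

It follows that the connectedness theorem characterizes algebraically closed fields.

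\begin{theorem}[Theorem~\ref{t:fields}]\label{t:main-2}
The graph $\Gct(\mc_\mh)$ always has finitely many connected components. If $K$ is not algebraically closed, then for every $N\geq 1$ there is a connected hereditary $K$-category $\mh$ with a tilting object such that $\Gct(\mc_\mh)$ has exactly $N$ components.
\end{theorem}

As in \cite{HU,FG}, we use perpendicular categories to pass from sequences of mutations to chains of $\Ext$-orthogonal exceptional objects. We then study the function $\dim_K\End(E)/(\rk E)^2$ on exceptional bundles. Measuring the size of an exceptional object against its endomorphism ring is an idea of Hubery \cite{Hu}. The point here is that this function is a convex quadratic expression in the local multiplicities of $E$. Its convexity moves every exceptional bundle to a simple standard form, while its positivity separates the components.

Section~\ref{s:prelim} collects background on hereditary categories. In Section~\ref{s:curves} we compute the Euler form of an exceptional curve and reduce the problem to a graph of exceptional bundles. The components are determined in Section~\ref{s:components}. Section~\ref{s:applications} treats reachable objects and the dependence on the field.

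We fix an arbitrary field $K$ and write $\D=\Hom_K(-,K)$. Dimensions are taken over $K$ unless otherwise indicated, and algebras are finite dimensional. For an object $M$, we write $\add M$ for the direct summands of finite direct sums of copies of $M$, and $\thick M$ for the thick subcategory it generates. Objects are identified with their isomorphism classes.

\section{Preliminaries}\label{s:prelim}

\subsection{Hereditary categories and tilting objects}\label{ss:hereditary}
A \emph{hereditary category} is an essentially small abelian $K$-category $\mh$ with $\Ext^2=0$ and with finite dimensional $\Hom$ and $\Ext^1$ spaces. Every object of $\md^b(\mh)$ is then a direct sum of shifts of its cohomology objects. The Euler form on $K_0(\mh)$ is
\[\langle X,Y\rangle=\dim\Hom(X,Y)-\dim\Ext^1(X,Y).\]
An object $X$ is \emph{rigid} if $\Ext^1(X,X)=0$, and \emph{exceptional} if it is also indecomposable.

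\begin{lemma}[{\cite[Section 4]{HRi}, \cite[Section 5]{L07}}]\label{l:HR}
The endomorphism ring of an exceptional object is a division algebra. The indecomposable summands $T_1,\dots,T_r$ of a basic rigid object can be ordered so that $\Hom(T_j,T_i)=0$ for $j>i$.
\end{lemma}

A rigid object $T$ is \emph{tilting} if $\thick T=\md^b(\mh)$. In this case $\End(T)$ has global dimension at most two, $\md^b(\mh)\simeq\md^b(\mod\End(T))$, and an object $X\in\mh$ is a quotient of an object of $\add T$ if and only if $\Ext^1(T,X)=0$; see \cite{HRS}. The classes of the indecomposable summands $T_1,\dots,T_n$ of a basic tilting object form a $\mathbb{Z}$-basis of $K_0(\mh)$. By Lemma~\ref{l:HR}, the Euler form is triangular in this basis. Therefore
\begin{equation}\label{e:det}
\prod_{i=1}^n\dim\End(T_i)=\det\langle-,-\rangle
\end{equation}
does not depend on $T$.

We recognize module categories by Gabriel's criterion.

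\begin{lemma}[{\cite[Section 8]{G}}]\label{l:gabriel}
Let $\ma$ be a hereditary category in which every object has finite length. If $\ma$ has finitely many simple objects and the Loewy lengths of its objects are bounded, then $\ma\simeq\mod H$ for a hereditary algebra $H$.
\end{lemma}

\subsection{Cluster categories and cluster-tilting graphs}
Suppose that $\mh$ has a tilting object, and let $\tau$ be the Auslander--Reiten translation of $\md^b(\mh)$. The \emph{cluster category} $\mc_\mh=\md^b(\mh)/\tau^{-1}[1]$ is a $2$-Calabi--Yau triangulated category \cite{BMRRT,Ke}. An object $T$ is \emph{cluster-tilting} if
\[\add T=\{X\in\mc_\mh\mid\Hom_{\mc_\mh}(T,X[1])=0\}.\]
The vertices of the \emph{cluster-tilting graph} $\Gct(\mc_\mh)$ are the basic cluster-tilting objects. Two of them are adjacent when they differ in exactly one indecomposable summand. This graph depends only on $\md^b(\mh)$. An object is \emph{reachable from $T$} if it belongs to $\add T'$ for some $T'$ in the component of $T$.

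\subsection{Hereditary algebras}
Let $H$ be a hereditary algebra with $r$ simple modules. A \emph{rigid pair} is a basic object $M\oplus P[1]$ of $\md^b(\mod H)$, where $M$ is a rigid module, $P$ is projective and $\Hom(P,M)=0$. It is a \emph{support tilting pair} if it generates $\md^b(\mod H)$ as a thick subcategory, or equivalently if it has $r$ indecomposable summands. The support tilting pairs give precisely the basic cluster-tilting objects of $\mc_{\mod H}$ \cite{BMRRT}.

\begin{theorem}[{\cite{BMRRT,Hu}}]\label{t:hubery}
Every rigid pair is a direct summand of a support tilting pair. Any two support tilting pairs are joined by a sequence of support tilting pairs in which consecutive terms differ in one indecomposable summand.
\end{theorem}

\begin{lemma}[{\cite{DR}}]\label{l:rank-two}
Let $H$ be a hereditary algebra with two simple modules $S_1,S_2$ and $\Ext^1(S_2,S_1)\neq0$. Suppose that the product of the dimensions of $\Ext^1(S_2,S_1)$ over $\End(S_1)$ and over $\End(S_2)$ is at most three. Then the indecomposable $H$-modules form a finite list $X_1=S_1,X_2,\dots,X_h=S_2$ in which every $X_i\oplus X_{i+1}$ is rigid and $X_{h-1}$ is the injective envelope of $S_1$.
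\end{lemma}

\section{Cluster categories of exceptional curves}\label{s:curves}

\subsection{Exceptional curves}\label{ss:curves}
An \emph{exceptional curve} $\X$ is given by a connected noetherian hereditary category $\mh=\coh\X$ which has a tilting object and an autoequivalence $\tau$ with functorial isomorphisms
\[\Ext^1(X,Y)\cong\D\Hom(Y,\tau X).\]
In particular $\langle X,Y\rangle=-\langle Y,\tau X\rangle$. Objects of $\mh$ are called sheaves, and a \emph{bundle} is a sheaf without simple subsheaves. We write $\mc_\X=\mc_\mh$. Over an algebraically closed field, exceptional curves are the weighted projective lines of \cite{GL87}.

We need the following facts, for which we refer to \cite{LP,L98} and \cite[Chapter 0]{Ku}.
\begin{enumerate}
\item[(E1)] An indecomposable sheaf is a bundle or has finite length. The sheaves of finite length form a coproduct of uniserial categories $\tube_x$, indexed by the points $x\in\X$. The set $\ms_x$ of simple objects of $\tube_x$ is a single $\tau$-orbit, of finite cardinality $p_x$. For $S\in\ms_x$ and $\ell\geq1$ there is a unique indecomposable sheaf of length $\ell$ with socle $S$. Its composition factors, from the socle up, are $S,\tau^{-1}S,\dots,\tau^{1-\ell}S$. It is exceptional if and only if $\ell<p_x$.

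\item[(E2)] There are infinitely many points, and the set $\Xw=\{x\mid p_x>1\}$ of \emph{weighted points} is finite. The rank of $K_0(\mh)$ is $n=2+\sum_{x\in\Xw}(p_x-1)$.

\item[(E3)] There is a linear form $\rk:K_0(\mh)\to\mathbb{Z}$ which vanishes on sheaves of finite length and is positive on nonzero bundles. For every point $x$, the class $w_x=\sum_{S\in\ms_x}[S]$ satisfies $\langle-,w_x\rangle=c_x\rk$ for some $c_x>0$.

\item[(E4)] A \emph{type} $\sigma$ is a choice of $\sigma(x)\in\ms_x$ for each $x\in\Xw$. Let $\mh_\sigma$ consist of the sheaves $X$ with $\Hom(X,S)=0=\Ext^1(X,S)$ for all $x\in\Xw$ and $S\in\ms_x\setminus\{\sigma(x)\}$. This is an exact abelian subcategory closed under extensions, and it is the category of sheaves on an exceptional curve without weighted points. It is derived equivalent to a tame hereditary algebra with two simple modules. Its exceptional objects form a sequence $(E_i)_{i\in\mathbb{Z}}$ in which every $E_i\oplus E_{i+1}$ is rigid.

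\item[(E5)] For each point $x$ there is an autoequivalence of $\mh$, the \emph{tubular shift} at $x$, which acts on $\ms_x$ as $\tau^{-1}$ and fixes all other simple sheaves.
\end{enumerate}

Let $E$ be a bundle and $N$ a sheaf of finite length. Then $\Hom(N,E)=0$, and $\Ext^1(E,N)=0$ by duality. Hence $\Hom(E,-)$ is exact on sheaves of finite length. By (E3), a nonzero bundle maps nontrivially to at least one member of each $\ms_x$. We call it \emph{pure of type $\sigma$} if, for every $x\in\Xw$, the only such member is $\sigma(x)$.

\begin{lemma}\label{l:pure}
The exceptional objects of $\mh_\sigma$ are exactly the pure exceptional bundles of type $\sigma$.
\end{lemma}
\begin{proof}
A nonzero bundle lies in $\mh_\sigma$ if and only if it is pure of type $\sigma$. Let $N\in\tube_x$ be exceptional, of length $\ell$ and with socle $S$. Then $\Hom(N,\tau^{1-\ell}S)\neq0$ and $\Ext^1(N,\tau S)\cong\D\Hom(S,N)\neq0$. Since $0<\ell<p_x$, the simple sheaves $\tau^{1-\ell}S$ and $\tau S$ are distinct. One of them differs from $\sigma(x)$, so $N\notin\mh_\sigma$.
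\end{proof}

\subsection{The Euler form and the degree of a point}
Put $V=K_0(\mh)\otimes\mathbb{R}$. For $v\in V$ of positive rank, $x\in\Xw$ and $S\in\ms_x$, define
\[m_S(v)=\frac{\langle v,S\rangle}{\langle v,w_x\rangle},\qquad Q(v)=\frac{\langle v,v\rangle}{(\rk v)^2}.\]
Then $\sum_{S\in\ms_x}m_S(v)=1$, and $m_S(E)\geq0$ for every nonzero bundle $E$.

Let $L$ be a pure exceptional bundle of some type $\sigma$. We define the \emph{degree} of $x\in\Xw$ by
\begin{equation}\label{e:degree}
d_x=\frac{\bigl(\dim\Hom(L,\sigma(x))\bigr)^2}{\dim\End(L)\cdot\dim\End(\sigma(x))}.
\end{equation}
This is the product of the dimensions of $\Hom(L,\sigma(x))$ over two division algebras, so it is a positive integer. The next lemma extends the familiar formula for the Euler form of parabolic bundles on the projective line.

\begin{lemma}\label{l:euler}
The numbers $d_x$ and $\kappa=Q(L)>0$ depend neither on $L$ nor on $\sigma$. For every $v\in V$ of positive rank,
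\begin{equation}\label{e:Q}
Q(v)=\kappa\Bigl(1-\sum_{x\in\Xw}\frac{d_x}{2}\Bigl(1-\sum_{S\in\ms_x}m_S(v)^2\Bigr)\Bigr).
\end{equation}
\end{lemma}
\begin{proof}
For $x\in\Xw$, let $k_x$ be the common dimension of $\End(S)$, $S\in\ms_x$. For $S\in\ms_x$ and any simple sheaf $S'$, duality gives
\begin{equation}\label{e:simples}
\langle S,S'\rangle=\begin{cases}k_x&\text{if }S'=S,\\-k_x&\text{if }S'=\tau S,\\0&\text{otherwise.}\end{cases}
\end{equation}
Fix a point $y$. As $w_y$ is fixed by $\tau$, we have $\langle w_y,-\rangle=-\langle-,w_y\rangle=-c_y\rk$.

We first check that $w_y$ and the classes $[S]$, for $x\in\Xw$ and $S\in\ms_x\setminus\{\sigma(x)\}$, form a basis of the kernel $V_0$ of $\rk$ on $V$. Suppose that $bw_y+\sum a_S[S]=0$, where $a_{\sigma(x)}=0$ for all $x$. Applying $\langle-,S\rangle$ gives $a_S=a_{\tau^{-1}S}$. So all the $a_S$ vanish, and then $b=0$. By (E2), these independent classes are $n-1$ in number, as required.

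Now consider the quadratic form
\[q(v)=\langle v,v\rangle-\sum_{x\in\Xw}\frac{1}{2k_x}\sum_{S\in\ms_x}\langle v,S\rangle^2\]
and its polarization $\beta(u,v)=q(u+v)-q(u)-q(v)$. For $x\in\Xw$ and $S\in\ms_x$, formula \eqref{e:simples} yields
\[\beta(u,S)=\langle u,S\rangle-\langle u,\tau S\rangle-\frac1{k_x}\bigl(k_x\langle u,S\rangle-k_x\langle u,\tau S\rangle\bigr)=0.\]
Also $\beta(u,w_y)=0$. Thus $V_0$ lies in the radical of $\beta$, and $q=C\cdot\rk^2$ for a constant $C$. This means that
\[Q(v)=C+\sum_{x\in\Xw}\frac{c_x^2}{2k_x}\sum_{S\in\ms_x}m_S(v)^2.\]
Taking $v=[L]$ gives $\kappa=C+\sum_xc_x^2/(2k_x)$, which is independent of $L$ and $\sigma$. It is positive because $\langle L,L\rangle=\dim\End(L)$. Finally, $\dim\Hom(L,\sigma(x))=c_x\rk L$, so $d_x=c_x^2/(\kappa k_x)$. Substituting gives \eqref{e:Q}.
\end{proof}

We write $\Xh=\{x\in\Xw\mid d_x\geq4\}$ for the set of heavy points.

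\subsection{Tilting objects containing a given bundle}
Fix an exceptional bundle $E$, and put $\md=\md^b(\mh)$. This subsection adapts standard perpendicular calculus and silting reduction; compare \cite{GL91,HU,FG,IY}. We include proofs because several of these references assume that $K$ is algebraically closed.

The subcategory
\[\ma=\{Z\in\mh\mid\Hom(E,Z)=0=\Ext^1(E,Z)\}\]
is closed under kernels, cokernels and extensions \cite{GL91}, so it is hereditary. We identify $\md^b(\ma)$ with the subcategory of those $Z\in\md$ for which $\Hom(E,Z[i])=0$ for all $i$. Its inclusion has a left adjoint $\pi:\md\to\md^b(\ma)$, given by the triangle
\begin{equation}\label{e:triangle}
\bigoplus_{i}\Hom(E[i],X)\otimes_{\End(E)}E[i]\longrightarrow X\longrightarrow\pi X\longrightarrow.
\end{equation}
In particular, $K_0(\ma)$ has rank $n-1$.

\begin{lemma}\label{l:perp}
We have $\ma\simeq\mod H$ for a hereditary algebra $H$.
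\end{lemma}
\begin{proof}
The category $\ma$ is noetherian. Let $Z_0\supseteq Z_1\supseteq\cdots$ be a descending chain in $\ma$. After discarding finitely many terms, the ranks are constant, so each $N_i=Z_0/Z_i$ has finite length in $\mh$. Since $N_i\in\ma$, every composition factor $S$ of $N_i$ in $\mh$ satisfies $\Hom(E,S)=0$. Each $\ms_x$ has a member for which this fails. Hence every indecomposable summand of $N_i$ lies in some $\tube_x$ with $x\in\Xw$ and has length less than $p_x$. The number of these summands is at most
\[\sum_{x\in\Xw}\sum_{S\in\ms_x}\dim\Hom(Z_0,S).\]
So the lengths of the $N_i$ are bounded, and the chain stabilizes. Thus every object of $\ma$ has finite length, and $\ma$ has $n-1$ simple objects.

Let $T$ be a tilting object of $\mh$ and let $Z\in\ma$. The complex $\mathbf{R}\!\Hom(T,Z)$ has cohomology only in degrees $0$ and $1$. As $\End(T)$ has global dimension at most two, it is isomorphic to a complex of projective modules with at most four terms. Hence $Z$ is an iterated extension in $\md$ of four shifts of objects of $\add T$. Apply $\pi$ and take cohomology. Since $\pi Z\cong Z$, we obtain a four-step filtration of $Z$ in $\ma$ whose factors are subquotients of objects of $\add\bigoplus_iH^i(\pi T)$. The Loewy length of $Z$ is therefore bounded independently of $Z$, and Lemma~\ref{l:gabriel} applies.
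\end{proof}

\begin{proposition}\label{p:link}
Let $E$ be an exceptional bundle.
\begin{enumerate}
\item Every basic rigid sheaf having $E$ as a direct summand is a direct summand of a basic tilting object.
\item Any two basic tilting objects containing $E$ are joined by a sequence of basic tilting objects in which consecutive terms differ in one indecomposable summand.
\end{enumerate}
\end{proposition}
\begin{proof}
Identify $\ma$ with $\mod H$. Let $\mz$ be the class of sheaves $X$ with $\Ext^1(E,X)=0=\Ext^1(X,E)$. For $Y\in\mz$, the triangle \eqref{e:triangle} reads $E_Y\to Y\to\pi Y$ with $E_Y\in\add E$. For $X\in\mz$, apply $\Hom(X,-)$ to it and use adjunction. We find that
\begin{equation}\label{e:reduction}
\Hom(X,Y[i])\longrightarrow\Hom(\pi X,\pi Y[i])
\end{equation}
is surjective for $i=0$ and bijective for $i\geq1$.

We claim that $\pi$ gives a bijection from the exceptional objects of $\mz$ other than $E$ to the indecomposable rigid pairs of $H$.

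Let $X$ be such an object. Then $\pi X\neq0$, and $\End(\pi X)$ is a quotient of the division algebra $\End(X)$. So $\pi X$ is indecomposable. Its cohomology lies in degrees $-1$ and $0$. Hence either $\pi X$ is a module, which is rigid by \eqref{e:reduction}, or $\pi X\cong P[1]$ for a subsheaf $P\in\ma$ of $E_X$. In the latter case $\Ext^1(P,Z)$ is a quotient of $\Ext^1(E_X,Z)=0$ for each $Z\in\ma$, so $P$ is projective in $\ma$. Thus the map is well defined.

If $\pi X\cong\pi Y$, lift mutually inverse isomorphisms to $f:X\to Y$ and $g:Y\to X$. Then $gf$ is nonzero, hence invertible, and $X\cong Y$. So the map is injective.

Let $M\in\ma$ be exceptional. Form the universal extension
\[0\longrightarrow E^a\longrightarrow X\longrightarrow M\longrightarrow0,\]
for which the connecting map $\Hom(E^a,E)\to\Ext^1(M,E)$ is bijective. Then $X\in\mz$ and $\pi X\cong M$. By \eqref{e:reduction}, $X$ is rigid, and one of its indecomposable summands is sent to $M$.

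Let $P\in\ma$ be indecomposable projective. Let $I\in\ma$ be the indecomposable injective with $\Hom(-,I)\cong\D\Hom(P,-)$ on $\md^b(\ma)$. Put $X=\tau^{-1}I$, where $\tau$ is the translation of $\mh$. Then $X$ is exceptional and $\Ext^1(X,E)\cong\D\Hom(E,I)=0$. For $Z\in\md^b(\ma)$ there are functorial isomorphisms
\[\Hom(\pi X,Z)\cong\Hom(X,Z)\cong\D\Hom(Z,I[1])\cong\Hom(P[1],Z).\]
So $\pi X\cong P[1]$. The cohomology sequence of \eqref{e:triangle} contains
\[0=H^0(\pi X)\longrightarrow\Ext^1(E,X)\otimes_{\End(E)}E\longrightarrow H^1(X)=0.\]
Thus $X\in\mz$, and the claim is proved.

By \eqref{e:reduction}, the assignment $U\oplus E\mapsto\pi U$ is now a bijection from the basic rigid sheaves containing $E$ to the rigid pairs of $H$. It respects indecomposable summands. By \eqref{e:triangle}, we have $\thick(U\oplus E)=\md$ if and only if $\thick(\pi U)=\md^b(\ma)$. Both assertions therefore follow from Theorem~\ref{t:hubery}.
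\end{proof}

\subsection{The graph of exceptional bundles}
The first part of the next lemma is well known; cf. \cite{BMRRT,BKL}.

\begin{lemma}\label{l:two-bundles}
The cluster-tilting objects of $\mc_\X$ are the tilting objects of $\coh\X$. Each of them has at least two non-isomorphic indecomposable summands which are bundles.
\end{lemma}
\begin{proof}
Since $\tau$ is an autoequivalence of $\mh$, the categories $\mc_\X$ and $\mh$ have the same isomorphism classes of objects, and
\[\Hom_{\mc_\X}(X,Y[1])\cong\Ext^1(X,Y)\oplus\D\Ext^1(Y,X).\]
Let $T$ be tilting, and suppose that $\Ext^1(T,X)=0=\Ext^1(X,T)$. A right $\add T$-approximation $T_0\to X$ is surjective, and its kernel $Y$ satisfies $\Ext^1(T,Y)=0$. So $Y$ is a quotient of an object of $\add T$, whence $\Ext^1(X,Y)=0$ and $X\in\add T$. Thus $T$ is cluster-tilting.

Conversely, let $T$ be cluster-tilting. If $T$ had finite length, it would be supported on $\Xw$. A simple sheaf at any other point would then belong to $\add T$ without being rigid, which is absurd. So $T$ has a bundle summand. By Proposition~\ref{p:link}(1), $\add T\subseteq\add T'$ for a tilting object $T'$, and equality holds because $T$ is cluster-tilting.

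Suppose that a basic tilting object had only one indecomposable bundle summand. The classes of the other $n-1$ summands would be a basis of $V_0=\ker\rk$. By Lemma~\ref{l:HR}, the Euler form would be non-degenerate on $V_0$. But $w_x$ is a nonzero element of $V_0$ with $\langle V_0,w_x\rangle=0$, a contradiction.
\end{proof}

Let $\mb_\X$ be the graph whose vertices are the exceptional bundles, two distinct bundles $E$ and $F$ being adjacent when $E\oplus F$ is rigid. We write $E\sim F$ if they lie in the same component.

\begin{proposition}\label{p:graph}
Sending a tilting object to any of its indecomposable bundle summands induces a bijection from the components of $\Gct(\mc_\X)$ to the components of $\mb_\X$.
\end{proposition}
\begin{proof}
The indecomposable bundle summands of a basic tilting object are pairwise adjacent. Two adjacent tilting objects share such a summand, by Lemma~\ref{l:two-bundles}. So the map is well defined. It is surjective by Proposition~\ref{p:link}(1).

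For injectivity, let $E_0,\dots,E_r$ be a path in $\mb_\X$, with $E_0$ a summand of $T$ and $E_r$ a summand of $T'$. Choose a basic tilting object $T_i$ containing $E_{i-1}\oplus E_i$ for $1\leq i\leq r$. Consecutive terms of the sequence $T,T_1,\dots,T_r,T'$ share an exceptional bundle. By Proposition~\ref{p:link}(2), they all lie in one component.
\end{proof}

\section{Connected components of \texorpdfstring{$\Gct(\mc_\X)$}{the cluster-tilting graph}}\label{s:components}

\subsection{An invariant at heavy points}

\begin{lemma}\label{l:dominant}
Let $x$ be a heavy point. For each exceptional bundle $E$ there is a unique $S\in\ms_x$ with $m_S(E)>1/2$; denote it by $\dom_x(E)$. If $E\sim F$, then $\dom_x(E)=\dom_x(F)$.
\end{lemma}
\begin{proof}
Let $E$ and $F$ be exceptional bundles, possibly equal, with $E\oplus F$ rigid. For $0\leq s\leq1$ put $v_s=(1-s)[E]+s[F]$. Since $\langle E,F\rangle$ and $\langle F,E\rangle$ are nonnegative, we have $Q(v_s)>0$. At each weighted point the numbers $m_S(v_s)$ are nonnegative with sum $1$. Hence every term of the sum over $\Xw$ in \eqref{e:Q} is nonnegative, and so each term is less than $1$. As $d_x\geq4$, we obtain
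\[\max_{S\in\ms_x}m_S(v_s)\ \geq\ \sum_{S\in\ms_x}m_S(v_s)^2\ >\ 1-\frac{2}{d_x}\ \geq\ \frac12.\]
The sets $\{s\mid m_S(v_s)>1/2\}$, for $S\in\ms_x$, are therefore disjoint open sets covering $[0,1]$. One of them must be the whole interval, which proves both statements.
\end{proof}

\subsection{Reduction to pure bundles}

\begin{lemma}\label{l:ascent}
Let $E$ be an exceptional bundle which is not pure. Then $E$ has a neighbour $E'$ in $\mb_\X$ with $Q(E')>Q(E)$.
\end{lemma}
\begin{proof}
By assumption and duality, there are $x\in\Xw$ and distinct $R_1,R_2\in\ms_x$ with $\Ext^1(R_i,E)\neq0$. Write $R_2=\tau^{-\ell}R_1$ with $0<\ell<p_x$. Let $N_1$ be the indecomposable sheaf of length $\ell$ with socle $R_1$, and $N_2$ the one of length $p_x-\ell$ with socle $R_2$. Both are exceptional, and $[N_1]+[N_2]=w_x$. Since $\langle E,w_x\rangle+\langle w_x,E\rangle=0$, one of the two, say $N$, satisfies
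\begin{equation}\label{e:sign}
\langle E,N\rangle+\langle N,E\rangle\geq0.
\end{equation}
Let $R$ be its socle. As $\mh$ is hereditary, $\Ext^1(N,E)$ surjects onto $\Ext^1(R,E)\neq0$. So in the universal extension
\[0\longrightarrow E^a\longrightarrow B\longrightarrow N\longrightarrow0\]
we have $a\geq1$.

By construction $\Ext^1(B,E)=0$. The groups $\Ext^1(E,E)$, $\Ext^1(E,N)$ and $\Ext^1(N,N)$ vanish, so $\Ext^1(E,B)=0$ and $\Ext^1(B,N)=0$. It follows that $\Ext^1(B,B)=0$, and thus $B\oplus E$ is rigid.

The sheaf $B$ is a bundle. Indeed, a simple subsheaf of $B$ would meet $E^a$ trivially, so it would be isomorphic to $R$. Then $\Ext^1(B,E)=0$ would surject onto $\Ext^1(R,E)\neq0$.

We have $\rk B=a\rk E$, and by \eqref{e:sign}
\[\langle B,B\rangle=a^2\langle E,E\rangle+a\bigl(\langle E,N\rangle+\langle N,E\rangle\bigr)+\langle N,N\rangle>a^2\langle E,E\rangle.\]
Hence $Q(B)>Q(E)$. Decompose $B=\bigoplus_jB_j$ into exceptional bundles. By (E3),
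\[m_S(B)=\sum_j\frac{\rk B_j}{\rk B}\,m_S(B_j)\]
for all $S$. By \eqref{e:Q}, $Q$ is a convex function of the tuple $(m_S)_S$. So $Q(B_j)\geq Q(B)$ for some $j$, and we take $E'=B_j$.
\end{proof}

\begin{proposition}\label{p:to-pure}
Every component of $\mb_\X$ contains a pure bundle.
\end{proposition}
\begin{proof}
Put $\delta=\det\langle-,-\rangle$. By Proposition~\ref{p:link}(1) and \eqref{e:det}, every exceptional bundle $F$ satisfies $\dim\End(F)\leq\delta$. Fix a vertex $E$ of the given component. If $Q(F)\geq Q(E)$, then
\[(\rk F)^2=\frac{\dim\End(F)}{Q(F)}\leq\frac{\delta}{Q(E)}.\]
So $Q$ takes only finitely many values $\geq Q(E)$ on exceptional bundles. It therefore attains a maximum on the component. By Lemma~\ref{l:ascent}, a bundle at which the maximum is attained is pure.
\end{proof}

\subsection{Connecting pure bundles}

\begin{proposition}\label{p:pure}
Let $L$ and $L'$ be pure exceptional bundles whose types agree at every heavy point. Then $L\sim L'$.
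\end{proposition}
\begin{proof}
If the types are equal, this follows from (E4) and Lemma~\ref{l:pure}. As each $\ms_x$ is a single $\tau$-orbit, it remains to prove the following. Let $L$ have type $\sigma$, and let $x\in\Xw$ have $d_x\leq3$. Then $L\sim L''$ for some pure exceptional bundle $L''$ whose type is obtained from $\sigma$ by replacing $S=\sigma(x)$ with $N=\tau^{-1}S$.

Since $N\neq S$ and $L$ is pure, we have
\begin{gather*}
\Hom(L,N)=\Hom(N,L)=\Ext^1(L,N)=0,\\
\Ext^1(N,L)\cong\D\Hom(L,S)\neq0.
\end{gather*}
The objects $L$ and $N$ are exceptional and have no morphisms between them. So their extension closure is an exact abelian subcategory with simple objects $L$ and $N$ \cite[1.2]{R76}. Each of its objects is an extension of a power of $N$ by a power of $L$. By Lemma~\ref{l:gabriel}, it is the module category of a hereditary algebra.

By \eqref{e:degree}, the product of the dimensions of $\Ext^1(N,L)$ over $\End(L)$ and $\End(N)$ is $d_x\leq3$. Let $X_1=L,\dots,X_h=N$ be the list provided by Lemma~\ref{l:rank-two}. The sheaves $X_1,\dots,X_{h-1}$ are indecomposable of positive rank, so they form a path in $\mb_\X$. Its last vertex $L''=X_{h-1}$ is the injective envelope of $L$ in this subcategory. Hence
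\[[L'']=[L]+e[N],\qquad e=\dim_{\End(N)}\Ext^1(N,L)=\langle L,S\rangle/k_x.\]
By \eqref{e:simples}, we have $\langle L'',S\rangle=0$ and $\langle L'',N\rangle=\langle L,S\rangle$, while $\langle L'',S'\rangle=\langle L,S'\rangle$ for every other simple sheaf $S'$. So $L''$ is pure of the required type.
\end{proof}

For a tilting object $T$ and a heavy point $x$, put $\dom_x(T)=\dom_x(E)$, where $E$ is any indecomposable bundle summand of $T$. By Lemma~\ref{l:dominant}, the choice of $E$ does not matter.

\begin{theorem}\label{t:components}
Let $\X$ be an exceptional curve over a field $K$. The map
\[T\longmapsto\bigl(\dom_x(T)\bigr)_{x\in\Xh}\]
induces a bijection from the set of components of $\Gct(\mc_\X)$ to $\prod_{x\in\Xh}\ms_x$. In particular, $\Gct(\mc_\X)$ has exactly $\prod_{x\in\Xh}p_x$ components.
\end{theorem}
\begin{proof}
By Proposition~\ref{p:graph}, we may work with the components of $\mb_\X$. The map is well defined on them by Lemma~\ref{l:dominant}. It sends a pure bundle of type $\sigma$ to the restriction of $\sigma$ to $\Xh$. Pure exceptional bundles of every type exist by (E4) and Lemma~\ref{l:pure}, so the map is surjective. It is injective by Propositions~\ref{p:to-pure} and~\ref{p:pure}.
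\end{proof}

For a weighted projective line over an algebraically closed field, we may take $L=\mathcal{O}$ in \eqref{e:degree}, and all the degrees equal $1$. In that case Theorem~\ref{t:components} is the connectedness theorem of \cite{FG}, which was not used in the proof.

\section{Reachability and the ground field}\label{s:applications}

\subsection{Autoequivalences and reachable objects}

\begin{corollary}\label{c:symmetry}
Let $T$ be a basic cluster-tilting object of $\mc_\X$.
\begin{enumerate}
\item The group generated by the tubular shifts acts transitively on the components of $\Gct(\mc_\X)$. Hence the components are isomorphic graphs, and each contains an object whose endomorphism algebra is isomorphic to $\End_{\mc_\X}(T)$.
\item The object $T[i]$ is reachable from $T$ if and only if $p_x$ divides $i$ for every heavy point $x$. In particular, $\Gct(\mc_\X)$ is connected if and only if $T[1]$ is reachable from $T$.
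\end{enumerate}
\end{corollary}
\begin{proof}
An autoequivalence $\phi$ of $\mh$ induces one of $\mc_\X$. If $\phi$ preserves each set $\ms_x$, then $m_{\phi S}(\phi E)=m_S(E)$, and so $\dom_x(\phi T)=\phi\dom_x(T)$. Part (1) follows from (E5) and Theorem~\ref{t:components}. For (2), take $\phi=\tau^i$ and use that $T[i]\cong\tau^iT$ in $\mc_\X$.
\end{proof}

\begin{corollary}\label{c:reachable}
Let $T$ be a basic cluster-tilting object of $\mc_\X$.
\begin{enumerate}
\item An exceptional bundle $E$ is reachable from $T$ if and only if $\dom_x(E)=\dom_x(T)$ for all $x\in\Xh$.
\item An exceptional sheaf $N\in\tube_x$ is reachable from $T$ if and only if either $x$ is not heavy, or $\dom_x(T)$ is not a composition factor of $\tau N$.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (1) follows from Proposition~\ref{p:link}(1) and Theorem~\ref{t:components}.

For an exceptional bundle $E$, the sheaf $E\oplus N$ is rigid if and only if $\Hom(E,\tau N)=0$. This holds if and only if $m_S(E)=0$ for all composition factors $S$ of $\tau N$. If $N$ is reachable from $T$, then $E\oplus N$ is rigid for some reachable exceptional bundle $E$. So the condition in (2) is necessary.

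Conversely, suppose that the condition holds. As $\tau N$ has length less than $p_x$, there is a type $\sigma$ with $\sigma(y)=\dom_y(T)$ for all $y\in\Xh$ such that $\sigma(x)$ is not a composition factor of $\tau N$. Let $L$ be a pure exceptional bundle of type $\sigma$. Then $L\oplus N$ is rigid, so it is a summand of a tilting object. By Theorem~\ref{t:components}, that tilting object lies in the component of $T$.
\end{proof}

\subsection{Curves with a heavy point}\label{ss:examples}
Let $H_0$ be a connected tame hereditary algebra with two simple modules, $\overline{S}$ a simple regular $H_0$-module, and $p\geq2$. By the construction of canonical algebras \cite{R90,LP}, or by insertion of weights \cite{L98}, there is an exceptional curve $\X$ with the following properties. It has a single weighted point $x$, of weight $p$. For a type $\sigma$, there is an equivalence $\md^b(\mh_\sigma)\simeq\md^b(\mod H_0)$. Under this equivalence, the indecomposable projective modules correspond to exceptional bundles, and $\overline{S}$ corresponds to the indecomposable sheaf of length $p$ with top $S=\sigma(x)$.

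The degree of $x$ can be read off in $\mod H_0$. The composition factors of the radical $\rad\overline{S}$ in $\mh$ all differ from $S$. So $\Hom(Z,\overline{S})\cong\Hom(Z,S)$ for every $Z\in\mh_\sigma$. Apply this to $Z=\overline{S}$ and to an indecomposable projective $H_0$-module $P$. Since $\Hom(\overline{S},S)\cong\End(S)$, we get
\begin{equation}\label{e:degree-module}
d_x=\frac{\bigl(\dim\Hom_{H_0}(P,\overline{S})\bigr)^2}{\dim\End_{H_0}(P)\cdot\dim\End_{H_0}(\overline{S})}.
\end{equation}

\begin{lemma}\label{l:existence}
If $K$ is not algebraically closed, then $H_0$ and $\overline{S}$ can be chosen so that $d_x\geq4$.
\end{lemma}
\begin{proof}
Suppose first that $K$ is not real closed. Then $K[t]$ has irreducible polynomials of arbitrarily large degree. If $K$ is perfect, this follows from the Artin--Schreier theorem and the primitive element theorem. If $K$ is imperfect of characteristic $\ell$, take $t^{\ell^r}-a$, where $a$ is not an $\ell$-th power.

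Choose an irreducible $f$ of degree $d\geq4$ and put $F=K[t]/(f)$. Let $H_0$ be the Kronecker algebra, and $\overline{S}$ the representation $F\rightrightarrows F$ whose two maps are multiplication by $1$ and by $t$. It is simple regular, with endomorphism ring $F$. Formula \eqref{e:degree-module} gives $d_x=d^2/(1\cdot d)=d$.

Now suppose that $K$ is real closed, and put $F=K(\sqrt{-1})$. Let $H_0$ be the algebra whose modules are pairs of $F$-vector spaces $U_1,U_2$ together with one linear and one antilinear map $U_1\to U_2$. It is given by an $F$-bimodule of dimension two on each side, so it is tame \cite{DR}. Let $\overline{S}$ have $U_1=U_2=F^2$, with the identity as its linear map and
\[\varphi(u,v)=(\sqrt{-1}\,\bar v,\ \bar u)\]
as its antilinear map. Then $\varphi^2=\operatorname{diag}(\sqrt{-1},-\sqrt{-1})$, and $\varphi$ exchanges the two eigenlines of $\varphi^2$. So $\varphi$ has no invariant line. Hence every nonzero proper submodule $(U_1',U_2')$ satisfies $\dim U_1'<\dim U_2'$, and $\overline{S}$ is simple regular. Its endomorphisms are the matrices $\operatorname{diag}(a,\bar a)$ with $a\in F$. Formula \eqref{e:degree-module} gives $d_x=4^2/(2\cdot2)=4$.
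\end{proof}

\begin{theorem}\label{t:fields}
Let $K$ be a field.
\begin{enumerate}
\item For every connected hereditary $K$-category $\mh$ with a tilting object, $\Gct(\mc_\mh)$ has finitely many components. It is disconnected if and only if $\mh$ is derived equivalent to $\coh\X$ for an exceptional curve $\X$ with a heavy point.
\item If $K$ is not algebraically closed, then every positive integer is the number of components of $\Gct(\mc_\mh)$ for some such $\mh$.
\end{enumerate}
Consequently, $\Gct(\mc_\mh)$ is connected for all such $\mh$ if and only if $K$ is algebraically closed.
\end{theorem}
\begin{proof}
By \cite{HRe} and \cite{LP}, the category $\mh$ is derived equivalent to $\mod H$ for a hereditary algebra $H$, or to $\coh\X$ for an exceptional curve $\X$. So (1) follows from Theorems~\ref{t:hubery} and~\ref{t:components}.

For (2), the category $\mod K$ gives one component. For $p\geq2$, Lemma~\ref{l:existence} provides an exceptional curve whose only weighted point is heavy and has weight $p$. Its cluster-tilting graph has exactly $p$ components by Theorem~\ref{t:components}.

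The last assertion follows from (1) and (2), as there are no heavy points over an algebraically closed field.
\end{proof}

\end{document}
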